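\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eb}{\overline{e}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Super Toeplitz Operators and Gaussian Test Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Berman's theorem on the asymptotic
distribution of the eigenvalues of a super Toeplitz operator, acting on
low-energy or harmonic $(0,q)$-forms with values in high powers of a
hermitian line bundle. The Bergman kernel is identified by pairing a
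low-energy form with an explicit one-parameter family of Gaussians and
integrating the derivative of the pairing. The kernel is then seen to be an
approximate eigenvector of the Toeplitz operator. No elliptic estimates,
normal families or Morse inequalities are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a holomorphic line bundle over a compact complex manifold $X$ of
dimension $n$. We fix a hermitian form $\omega$ on $X$ and a smooth hermitian
metric on $L$, written $|s|^2=e^{-\phi}$ in a local holomorphic frame $s$, and
we abbreviate $\eta^p/p!$ to $\eta_p$. Let $\lambda_1,\dots,\lambda_n$ be the
eigenvalues of $\frac i2\partial\db\phi$ with respect to $\omega$, and let
$X(q)$ be the open set where $q$ of them are negative and $n-q$ are positive.
It carries the positive measure
\[
\mu_q:=\pi^{-n}1_{X(q)}|\lambda_1\cdots\lambda_n|\,\omega_n
=(-1)^q(2\pi)^{-n}1_{X(q)}(i\partial\db\phi)_n .
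\]
The $L^k$-valued $(0,q)$-eigenforms of the $\db$-Laplacian with eigenvalue at
most $\nu$ span a space $\HH^q_{\le\nu}(X,L^k)$. For $\nu=0$ this is the space
$\HH^q(X,L^k)$ of harmonic forms.

In \cite{super} Berman attached to a differential form $f$ a super Toeplitz
operator $T_f$ on these spaces and a function $f_\chi$ on $X(q)$. His main
theorem says that the eigenvalues $\tau_i$ of $T_f$ satisfy
\begin{equation}\label{main}
\lim_{k\to\infty}k^{-n}\sum_i a(\tau_i)=\int_{X(q)}a(f_\chi)\,d\mu_q
\qquad\text{for all }a\in C(\R),
\end{equation}
on $\HH^q_{\le\nu_k}(X,L^k)$ for a suitable sequence $\nu_k=o(k)$, and on
$\HH^q(X,L^k)$ when $X(q-1)$ and $X(q+1)$ are empty. The case of a positive
bundle and $q=0$ goes back to Boutet de Monvel and Guillemin \cite{bg}.

Berman's proof starts from his local Morse inequalities \cite{local}. These
rest on G\aa rding's inequality, the theorems of Sobolev and Rellich, and an
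analysis of the $L^2$ harmonic forms of a model on $\C^n$. He goes on to
localize extremal forms, to compute the limit of the kernel on $X\times X$,
and to pass from two traces to \eqref{main} by a max-min argument in the
manner of \cite{li,bern}. Finer information on the kernel has since been
obtained by Hsiao and Marinescu \cite{hm1,hm2}, using microlocal analysis, and
by Chiang \cite{ch}, using Sobolev estimates and normal families of scaled
kernels. For sections of big line bundles and continuous symbols, Finski
\cite{fi} derives a limit theorem from the convergence of Bergman measures to
the equilibrium measure. Camper and Mitkovski \cite{cm} prove an abstract
limit theorem in which localization of the kernel is a hypothesis.

The purpose of this note is to prove \eqref{main} by calculus. In part 1 we
treat every sequence $\nu_k=o(k)$ that tends to infinity (theorem
\ref{thm:low}). We pair a low-energy form with Mehler's Gaussian $h_t$, scaled
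to a ball of radius about $k^{-1/2}$. At $t=0$ the pairing is the value of the
form at the center, and one integration by parts shows that it hardly changes
with $t$. Taking $t=1$ gives a uniform bound on the Bergman kernel, and letting
$t\to\infty$ gives its limit at every point, whether or not the curvature is
degenerate there. The limit is a Gaussian, so the kernel is an approximate
eigenvector of $T_f$, and all the moments in \eqref{main} follow at once. In
part 2 a count of dimensions extends the result to harmonic forms and to
Berman's sequence $\nu_k$ (theorem \ref{thm:harm}). The only input from
elliptic theory is the one needed to state the theorem: for each fixed $k$ the
Laplacian has discrete spectrum and an orthonormal base of smooth eigenforms.

Several ingredients are borrowed. The scaling and the model are those of
\cite{local}. Mehler's formula entered the subject with Bismut's heat equation
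proof \cite{bi} of Demailly's inequalities \cite{de}, and Bouche \cite{bo}
used the heat kernel to study the Bergman kernel. Differentiating in $t$ is
Duhamel's device, and approximate reproducing formulas are the basis of
\cite{bbs}. Computing traces with coherent states is due to Berezin \cite{be},
and it is a familiar fact that such states are approximate eigenvectors. The
count in part 2 is that of \cite{wi,de,super}. What appears to be new is that
the Gaussian is used only as a test form, with an error that can be absorbed
because $\db+\db^*$ preserves the low-energy space. As a result no heat kernel
or parametrix on $X$ has to be constructed or estimated.

\part{Low-energy forms}

Throughout this part $\nu_k\to\infty$ and $\nu_k=o(k)$, so that
\[
\delta_k:=(1+\sqrt{\nu_k})/\sqrt k\to0 .
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on
$X$. Let $D=\db+\db^*$, so that $D^2$ is the Laplacian. Let $\HH_k$ be the
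direct sum of the spaces $\HH^q_{\le\nu_k}(X,L^k)$ over all degrees $q$, and
let $P$ be the orthogonal projection onto $\HH_k$. Then $P$ preserves degrees
and commutes with $D$. Expanding a smooth form $\beta$ in eigenforms gives
\begin{equation}\label{spec}
\|PD\beta\|\le\sqrt{\nu_k}\,\|\beta\|,\qquad
\|\beta-P\beta\|\le\|D\beta\|/\sqrt{\nu_k}.
\end{equation}
Constants $C$ are independent of $k$ and of the point $x\in X$. A constant
$C_t$ may also depend on $t$.

\section{Frames, symbols and Bergman kernels}

\subsection{Frames at a point}
Given $x\in X$, choose holomorphic coordinates $z$, centered at $x$ and defined
for $|z|<r$, and a holomorphic frame $s$ of $L$ such that
\begin{equation}\label{normal}
\omega=\frac i2\sum_j dz_j\wedge d\overline z_j+O(|z|),\qquad
\phi=\sum_j\lambda_j|z_j|^2+O(|z|^3),
\end{equation}
where $\lambda_j=\lambda_j(x)$. They are obtained from a fixed finite atlas by
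an affine change of coordinates and by multiplying the frame by the
exponential of a holomorphic quadratic polynomial. Since $X$ is compact, $r$
and the bounds on $\omega$, $\phi$ and their derivatives can be taken
independent of $x$.

The Gram--Schmidt process gives $(1,0)$-forms $e^j=dz_j+O(|z|)$ with
$\omega=\frac i2\sum e^j\wedge\eb^j$, and the products $\eb^I$,
$I\subset\{1,\dots,n\}$, are orthonormal. Using also the unit frame
$s^ke^{k\phi/2}$ of $L^k$, we regard an $L^k$-valued form near $x$ as a
function $\alpha=\sum\alpha_I\eb^I$ with values in a fixed exterior algebra
$\Lambda$. When $x\in X(q)$ we put $I_0=\{j:\lambda_j<0\}$. The line spanned by
$\eb^{I_0}$ at $x$ does not depend on the choices, and it varies continuously
over $X(q)$.

\subsection{Super Toeplitz operators}
Let $\dagger$ be complex conjugation followed by reversal of the order of the
factors in a wedge product. Put $\omega'=-2i\omega$, and let $[\eta]$ be the
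coefficient of $\omega'_n$ in the top degree part of a form $\eta$. A
\emph{symbol} is a sum $f$ of $(p,p)$-forms, $0\le p\le n$, with bounded
measurable coefficients and with $f^\dagger=f$. It defines a bounded field $F$
of hermitian endomorphisms of $\Lambda^{0,q}T^*X$ by
\[
\langle F\alpha,\beta\rangle
=(-1)^q[f\wedge\alpha\wedge\beta^\dagger\wedge e^{\omega'}],
\]
where the sign ensures that $f=1$ gives the identity. The \emph{super Toeplitz
operator} $T_f$ on a space $\HH^q_{\le\nu}(X,L^k)$ is determined by
$(T_f\alpha,\beta)=(F\alpha,\beta)$. Thus in this part $T_f=PF$. In terms of
the direction form $\chi=e^{I_0}\wedge e^{I_0\dagger}
=(-1)^q\eb^{I_0}\wedge\eb^{I_0\dagger}$ of \cite{super}, the function in
\eqref{main} is
\begin{equation}\label{fchi}
f_\chi(x):=[f\wedge\chi\wedge e^{\omega'}](x)
=\langle F(x)\eb^{I_0},\eb^{I_0}\rangle,\qquad x\in X(q).
\end{equation}
Both $\|T_f\|$ and $|f_\chi|$ are at most $\|F\|_\infty:=\sup|F|$. From now on
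we only use that $F$ is bounded, measurable and hermitian.

\subsection{The Bergman kernel}
Define the scaled Bergman kernel $K_{x,I}\in\HH_k$ by
\[
(\alpha,K_{x,I})=k^{-n/2}\alpha_I(x),\qquad\alpha\in\HH_k .
\]
If $|I|=q$ and $(\psi_i)$ is an orthonormal base of $\HH^q_{\le\nu_k}(X,L^k)$,
then $K_{x,I}=k^{-n/2}\sum_i\overline{\psi_{i,I}(x)}\,\psi_i$. Hence every
endomorphism $S$ of this space satisfies
\begin{equation}\label{trace}
k^{-n}\Tr S=\int_X\sum_{|I|=q}(SK_{x,I},K_{x,I})\,\omega_n(x).
\end{equation}
Indeed, the integrand is the smooth function
$k^{-n}\sum_i\langle S\psi_i(x),\psi_i(x)\rangle$.

\section{Gaussian test forms}

Fix $x\in X$. On functions $\C^n\to\Lambda$ of a variable $w$, consider the
symmetric operator
\[
D_x=\sum_j(\varepsilon_jA_j+\varepsilon_j^*A_j^*),\qquad
A_j=\frac{\partial}{\partial\overline w_j}+\frac{\lambda_j}2w_j,\qquad
A_j^*=-\frac{\partial}{\partial w_j}+\frac{\lambda_j}2\overline w_j,
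\]
where $\varepsilon_j$ is exterior multiplication by $\eb^j$. We write
$\|\cdot\|_p$ for the $L^p$ norm on $\C^n$. Fix a smooth function $\theta$ with
compact support in $|z|<r$ that equals $1$ near $0$. A Schwartz function
$v:\C^n\to\Lambda$ then defines a smooth $L^k$-valued form on $X$,
\[
v^{(k)}(z):=k^{n/2}\theta(z)\,v(\sqrt k\,z).
\]
The substitution $w=\sqrt k\,z$ shows that
\begin{equation}\label{norms}
\lim_k\|v^{(k)}\|=\|v\|_2,\qquad \|v^{(k)}\|\le C\|v\|_2,\qquad
\|v^{(k)}\|_{L^1(X)}\le Ck^{-n/2}\|v\|_1 .
\end{equation}

\begin{lem}\label{lem:scale}
Put $Nv=|w||\nabla v|+(1+|w|^2)|v|$. Then
\[
Dv^{(k)}=\sqrt k\,(D_xv)^{(k)}+R_kv,
\]
where $\|R_kv\|\le C\|Nv\|_2$ and $\|R_kv\|_{L^1(X)}\le Ck^{-n/2}\|Nv\|_1$.
\end{lem}

\begin{proof}
In the unit frame of $L^k$, the operator $D$ is the sum of the untwisted
operator $\db+\db^*$, of exterior multiplication by $\frac k2\db\phi$, and of
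the adjoint of this multiplication. By \eqref{normal},
$\db\phi=\sum\lambda_jz_j\eb^j+O(|z|^2)$. Therefore
\[
D=\sum_j\varepsilon_j\Big(\frac{\partial}{\partial\overline z_j}
+\frac{k\lambda_j}2z_j\Big)
+\sum_j\varepsilon_j^*\Big(-\frac{\partial}{\partial z_j}
+\frac{k\lambda_j}2\overline z_j\Big)+O(|z|)\nabla_z+O(1+k|z|^2).
\]
In the variable $w$ the two sums become $\sqrt kD_x$. The other terms, and
those in which $\theta$ is differentiated, contribute at most
$Ck^{n/2}(Nv)(\sqrt kz)$ to $Dv^{(k)}$ at the point $z$. Integration gives the
two bounds.
\end{proof}

Next we apply $D_x^2$ to a Gaussian. Fix $I$, and put $b_j=\lambda_j/2$ for
$j\notin I$ and $b_j=-\lambda_j/2$ for $j\in I$. Note that all $b_j$ are
positive exactly when $x\in X(|I|)$ and $I=I_0$. For
$G=\exp(-\sum c_j|w_j|^2)$ we have
\begin{equation}\label{gauss}
D_x^2(G\eb^I)=\sum_j(c_j-b_j)\big(1-(c_j+b_j)|w_j|^2\big)\,G\eb^I .
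\end{equation}
To see this, observe that the $n$ summands of $D_x$ anticommute. On the
component $\eb^I$ the square of the $j$th summand is $A_j^*A_j$ if $j\notin I$,
and $A_jA_j^*$ if $j\in I$. In these two cases, respectively,
\begin{align*}
A_jG&=-(c_j-b_j)w_jG, & A_j^*(w_jG)&=-\big(1-(c_j+b_j)|w_j|^2\big)G,\\
A_j^*G&=(c_j-b_j)\overline w_jG, &
A_j(\overline w_jG)&=\big(1-(c_j+b_j)|w_j|^2\big)G,
\end{align*}
which gives \eqref{gauss}. We use this formula with two choices of the $c_j$.
The first is the Gaussian
\[
g(w):=\prod_j\frac{|\lambda_j|}{\pi}e^{-|\lambda_j||w_j|^2/2},\qquad
\|g\|_2^2=\pi^{-n}|\lambda_1\cdots\lambda_n| .
\]

\begin{lem}\label{lem:proj}
Suppose that $x\in X(q)$. Then, with errors measured in $L^2(X)$,
\[
P(g\eb^{I_0})^{(k)}=(g\eb^{I_0})^{(k)}+o(1),\qquad
P(g\eb^{I})^{(k)}=o(1)\quad\text{for }I\ne I_0 .
\]
\end{lem}

\begin{proof}
With $c_j=|b_j|$, formula \eqref{gauss} reads $D_x^2(g\eb^I)=E_I\,g\eb^I$,
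where $E_I=\sum(|b_j|-b_j)$. For $I=I_0$ we have $E_I=0$, so
$D_x(g\eb^{I_0})=0$ by the symmetry of $D_x$. By lemma \ref{lem:scale},
$\|D(g\eb^{I_0})^{(k)}\|$ is bounded, and the second inequality in
\eqref{spec} gives the first claim.

For $I\neq I_0$ we have $E_I>0$, so $g\eb^I=D_xv$ for the Schwartz function
$v=E_I^{-1}D_x(g\eb^I)$. Hence $(g\eb^I)^{(k)}=k^{-1/2}(Dv^{(k)}-R_kv)$. By
the first inequality in \eqref{spec}, its projection has norm $O(\delta_k)$.
\end{proof}

The second choice is Mehler's Gaussian. For any $x$ and $I$, and for $t>0$, let
\[
h_t(w):=\Big(\prod_j\frac{c_j+b_j}{\pi}\,e^{-c_j|w_j|^2}\Big)\eb^I,\qquad
c_j=c_j(t):=b_j\coth(tb_j),
\]
where $c_j=1/t$ if $b_j=0$. Put $h_\infty=g\eb^I$ if all $b_j$ are positive,
and $h_\infty=0$ otherwise.

\begin{lem}\label{lem:mehler}
The family $h_t$ has the following properties.
\begin{enumerate}
\item[(i)] $\partial_th_t=-D_x^2h_t$.
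\item[(ii)] As $t\to0$, $h_t$ is an approximate identity times $\eb^I$.
\item[(iii)] $\|h_1\|_2\le C$, and $\|h_t-h_\infty\|_2\to0$ as $t\to\infty$.
\item[(iv)] $\|N(D_xh_u)\|_1\le C_t\,u^{-1/2}$ for $0<u\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $c_j'=b_j^2-c_j^2$. So the logarithmic $t$-derivative of the $j$th
factor of $h_t$ is $-(c_j-b_j)(1-(c_j+b_j)|w_j|^2)$, and (i) is \eqref{gauss}.
For the rest we use the elementary bounds
\begin{equation}\label{cj}
|b_j|<c_j,\qquad 1/t\le c_j\le1/t+|b_j| .
\end{equation}
As $t\to0$, all $c_j$ tend to infinity and the mass $\prod(1+b_j/c_j)$ of
$h_t$ tends to $1$. This proves (ii). Next,
\[
\|h_t\|_2^2=\prod_j\frac{(c_j+b_j)^2}{2\pi c_j}\le\prod_j\frac{c_j+b_j}{\pi},
\]
and $c_j\to|b_j|$ as $t\to\infty$. The right hand side is bounded for $t=1$,
and it tends to zero if some $b_j\le0$. If all $b_j$ are positive, then
$h_t\to g\eb^I$ in $L^2$ by dominated convergence. This proves (iii).

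Finally, \eqref{cj} shows that the functions $u^nh_u(\sqrt u\,w)$,
$0<u\le t$, lie in a bounded subset of the Schwartz space that does not depend
on $x$. Hence $\||w|^p\nabla^lh_u\|_1\le C_tu^{(p-l)/2}$ for $p\le3$ and
$l\le2$. Since
\[
N(D_xh_u)\le C\big(|w||\nabla^2h_u|+(1+|w|^2)|\nabla h_u|
+(1+|w|^3)|h_u|\big),
\]
only terms with $p-l\ge-1$ occur, and (iv) follows.
\end{proof}

\section{Asymptotics of the kernel and of the eigenvalues}

\begin{thm}\label{thm:kernel}
The norms $\|K_{x,I}\|$ are bounded uniformly in $x$, $I$ and $k$. Moreover,
for each $x$ and $I$, we have in $L^2(X)$
\[
K_{x,I}=
\begin{cases}
(g\eb^{I_0})^{(k)}+o(1)&\text{if $x\in X(|I|)$ and $I=I_0$,}\\
o(1)&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
Let $M_k=\sup_{x,I}\|K_{x,I}\|$. This is finite, because $\HH_k$ is a finite
dimensional space of smooth forms. Take $\alpha\in\HH_k$ of unit norm. Then
$D\alpha$ also lies in $\HH_k$, and its norm is at most $\sqrt{\nu_k}$. So the
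definition of $K_{x,I}$ gives
\begin{equation}\label{sup}
\sup_X|\alpha|+\sup_X|D\alpha|\le Ck^{n/2}(1+\sqrt{\nu_k})M_k .
\end{equation}
Fix $x$, $I$ and $t$, and put $v_u=D_xh_u$ for $0<u\le t$. By lemma
\ref{lem:mehler}(i), lemma \ref{lem:scale} and the symmetry of $D$,
\[
\frac{d}{du}(\alpha,h_u^{(k)})=-(\alpha,(D_xv_u)^{(k)})
=\frac{(\alpha,R_kv_u)-(D\alpha,v_u^{(k)})}{\sqrt k}.
\]
By \eqref{norms}, lemma \ref{lem:scale} and lemma \ref{lem:mehler}(iv), the
forms $v_u^{(k)}$ and $R_kv_u$ have $L^1$ norm at most $C_tk^{-n/2}u^{-1/2}$.
In view of \eqref{sup}, the derivative is thus bounded in absolute value by
$C_t\delta_kM_ku^{-1/2}$. By lemma \ref{lem:mehler}(ii), the pairing
$(\alpha,h_u^{(k)})$ tends to $k^{-n/2}\alpha_I(x)=(\alpha,K_{x,I})$ as
$u\to0$. Integrating over $0<u\le t$ and taking the supremum over $\alpha$, we
obtain
\begin{equation}\label{key}
\|K_{x,I}-Ph_t^{(k)}\|\le C_t\,\delta_kM_k .
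\end{equation}

First take $t=1$. Since $\|h_1^{(k)}\|\le C$, the supremum over $x$ and $I$
gives $M_k\le C+C\delta_kM_k$. As $M_k$ is finite and $\delta_k\to0$, the
sequence $M_k$ is bounded.

The right hand side of \eqref{key} therefore tends to zero for every fixed
$t$. Together with \eqref{norms} this gives
\[
\limsup_k\|K_{x,I}-Ph_\infty^{(k)}\|\le\|h_t-h_\infty\|_2 .
\]
Letting $t\to\infty$ and using lemma \ref{lem:mehler}(iii), we get
$K_{x,I}=Ph_\infty^{(k)}+o(1)$. Either $h_\infty=0$, or
$h_\infty=g\eb^{I_0}$ and lemma \ref{lem:proj} applies. This proves the
theorem.
\end{proof}

\begin{prop}\label{prop:eigen}
For almost every $x\in X(q)$,
\[
\|T_fK_{x,I_0}-f_\chi(x)K_{x,I_0}\|\to0 .
\]
\end{prop}

\begin{proof}
By Lebesgue's differentiation theorem we may assume that the mean value of
$|F(z)-F(0)|$ over the ball $|z|<\rho$ tends to zero with $\rho$. This
condition does not depend on the choice of smooth coordinates and frames. Then
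\[
\big\|F(g\eb^{I_0})^{(k)}-(gF(0)\eb^{I_0})^{(k)}\big\|^2
\le C\int_{|w|<r\sqrt k}|F(w/\sqrt k)-F(0)|^2g(w)^2\to0 .
\]
Indeed, $F$ is bounded, so the integral over any fixed ball tends to zero, and
the integral over the complement of a large ball is uniformly small. By
theorem \ref{thm:kernel} it follows that
\[
T_fK_{x,I_0}=\sum_{|I|=q}\langle F(0)\eb^{I_0},\eb^I\rangle\,
P(g\eb^I)^{(k)}+o(1).
\]
By lemma \ref{lem:proj}, only the term $I=I_0$ survives. By \eqref{fchi} and
theorem \ref{thm:kernel}, this term is $f_\chi(x)K_{x,I_0}+o(1)$.
\end{proof}

\begin{thm}\label{thm:low}
Suppose that $\nu_k\to\infty$ and $\nu_k=o(k)$. Then, for every degree $q$ and
every symbol $f$, the eigenvalues of $T_f$ on $\HH^q_{\le\nu_k}(X,L^k)$
satisfy \eqref{main}. In particular,
\begin{equation}\label{dim}
\dim\HH^q_{\le\nu_k}(X,L^k)=k^n\mu_q(X)+o(k^n).
\end{equation}
\end{thm}

\begin{proof}
Apply \eqref{trace} to $S=T_f^m$, $m\ge0$. By theorem \ref{thm:kernel} the
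integrand is uniformly bounded, and all its terms tend to zero except the one
with $x\in X(q)$ and $I=I_0$. Since $\|T_f\|\le\|F\|_\infty$, proposition
\ref{prop:eigen} can be iterated. So for almost every $x\in X(q)$ the remaining
term satisfies
\[
(T_f^mK_{x,I_0},K_{x,I_0})=f_\chi(x)^m\|K_{x,I_0}\|^2+o(1)
\to f_\chi(x)^m\,\pi^{-n}|\lambda_1\cdots\lambda_n| .
\]
Dominated convergence now gives \eqref{main} for $a(\tau)=\tau^m$. The case
$m=0$ is \eqref{dim}. All eigenvalues and all values of $f_\chi$ lie in
$[-\|F\|_\infty,\|F\|_\infty]$, so Weierstrass' approximation theorem extends
\eqref{main} to every continuous $a$.
\end{proof}

\begin{rem}
The same proof, with $S=T_{f_1}\cdots T_{f_m}$, shows that $k^{-n}\Tr S$ tends
to $\int(f_1)_\chi\cdots(f_m)_\chi\,d\mu_q$. For $m=2$ this is the weak limit
of the kernel on $X\times X$ found in \cite{super}.
\end{rem}

\part{Harmonic forms}

We now drop the assumption that $\nu_k$ tends to infinity. The point is that
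the limit \eqref{main} is not affected by removing $o(k^n)$ dimensions from the
space. We agree that $X(-1)$ and $X(n+1)$ are empty.

\section{Passing to a subspace of small codimension}

\begin{thm}\label{thm:harm}
Let $0\le\nu_k=o(k)$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X(q-1)$ and $X(q+1)$ are empty;
\item[(b)] the sequence $\nu_k$ satisfies \eqref{dim}.
\end{enumerate}
Then, for every symbol $f$, the eigenvalues of $T_f$ on
$\HH^q_{\le\nu_k}(X,L^k)$ satisfy \eqref{main}. In particular, under (a) this
holds on the harmonic spaces $\HH^q(X,L^k)$.
\end{thm}

\begin{proof}
Theorem \ref{thm:low} applies to $\nu_k'=\nu_k+\sqrt k$. Let $W_k$ be the
orthogonal complement of $\HH^q_{\le\nu_k}$ in $\HH^q_{\le\nu_k'}$, and let
$d_k=\dim W_k$. We claim that $d_k=o(k^n)$. In case (b) this follows from
\eqref{dim} for the two sequences. In case (a), note that $W_k$ is spanned by
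eigenforms with positive eigenvalues. So $D$ maps it injectively into
$\HH^{q-1}_{\le\nu_k'}\oplus\HH^{q+1}_{\le\nu_k'}$, which has dimension
$o(k^n)$ by \eqref{dim} in degrees $q\pm1$.

Let $Q$ and $Q'$ be the orthogonal projections of the $L^2$ space of
$(0,q)$-forms onto $\HH^q_{\le\nu_k}$ and $\HH^q_{\le\nu_k'}$. Then $Q'-Q$ has
rank $d_k$. For $m\ge1$, the operator $(Q'FQ')^m-(QFQ)^m$ thus has rank at
most $2md_k$ and norm at most $2\|F\|_\infty^m$, so its trace is $o(k^n)$.
Hence the sums $k^{-n}\sum\tau_i^m$ have the same limit for the two spaces.
This is also true for $m=0$, by the claim. Weierstrass' theorem finishes the
proof.
\end{proof}

The sequence $\nu_k$ in \cite{super} is chosen there so that \eqref{dim}
holds. It is therefore covered by (b), which is also a necessary condition for
\eqref{main}. Theorem \ref{thm:low} shows, independently of \cite{super} and
\cite{local}, that such sequences exist. Case (a) with $q=0$ and $\nu_k=0$ is
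the theorem for holomorphic sections and bounded measurable functions $f$,
under the sole assumption that $X(1)$ is empty.

\begin{rem}
Formula \eqref{main} is the weak* convergence of $k^{-n}\sum\delta_{\tau_i}$
to $(f_\chi)_*\mu_q$ asserted in \cite{super}, where the factor
$(-1)^q1_{X(q)}$ in $\mu_q$ is left implicit. As always, weak* convergence
extends to bounded Borel functions $a$ whose discontinuities form a null set
for the limit measure. In particular,
\[
\lim_kk^{-n}\#\{i:\tau_i>\gamma\}=\mu_q(\{f_\chi>\gamma\})
\]
for all but countably many $\gamma$. The phrase in \cite{super} allowing
measurable $a$ has to be read with such a restriction. If the limit measure is
non-zero and has no atoms, then the formula fails for the characteristic
function of the countable set of all eigenvalues for all $k$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{be} Berezin, F. A.: Covariant and contravariant symbols of operators.
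Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134--1167.
\bibitem{local} Berman, R.: Bergman kernels and local holomorphic Morse
inequalities. Math. Z. 248 (2004), 325--344.
\bibitem{super} Berman, R.: Super Toeplitz operators on line bundles.
arXiv:math/0406032.
\bibitem{bbs} Berman, R.; Berndtsson, B.; Sj\"ostrand, J.: A direct approach
to Bergman kernel asymptotics for positive line bundles. Ark. Mat. 46 (2008),
197--217.
\bibitem{bern} Berndtsson, B.: Bergman kernels related to hermitian line
bundles over compact complex manifolds. Contemp. Math. 332 (2003), 1--17.
\bibitem{bi} Bismut, J.-M.: Demailly's asymptotic Morse inequalities: a heat
equation proof. J. Funct. Anal. 72 (1987), 263--278.
\bibitem{bo} Bouche, T.: Convergence de la m\'etrique de Fubini--Study d'un
fibr\'e lin\'eaire positif. Ann. Inst. Fourier 40 (1990), 117--130.
\bibitem{bg} Boutet de Monvel, L.; Guillemin, V.: The spectral theory of
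Toeplitz operators. Ann. of Math. Studies 99, Princeton University Press, 1981.
\bibitem{cm} Camper, T.; Mitkovski, M.: A semi-classical Szeg\H{o}-type limit
theorem for Toeplitz operators. arXiv:2411.19298.
\bibitem{ch} Chiang, Y.-L.: Semi-classical asymptotics of Bergman and spectral
kernels for $(0,q)$-forms. arXiv:2310.08048.
\bibitem{de} Demailly, J.-P.: Champs magn\'etiques et in\'egalit\'es de Morse
pour la $d''$-cohomologie. Ann. Inst. Fourier 35 (1985), 189--229.
\bibitem{fi} Finski, S.: Bernstein--Markov measures and Toeplitz theory.
arXiv:2506.01610.
\bibitem{hm1} Hsiao, C.-Y.; Marinescu, G.: Asymptotics of spectral function of
lower energy forms and Bergman kernel of semi-positive and big line bundles.
Comm. Anal. Geom. 22 (2014), 1--108.
\bibitem{hm2} Hsiao, C.-Y.; Marinescu, G.: Berezin--Toeplitz quantization for
lower energy forms. arXiv:1411.6654.
\bibitem{li} Lindholm, N.: Sampling in weighted $L^p$ spaces of entire
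functions in $\C^n$ and estimates of the Bergman kernel. J. Funct. Anal. 182
(2001), 390--426.
\bibitem{wi} Witten, E.: Supersymmetry and Morse theory. J. Differential Geom.
17 (1982), 661--692.
\end{thebibliography}

\end{document}
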